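\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\kbar}{\overline{k}}

\title{Ramification of Integral Points on Punctured Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viray and Vogt recently showed that, on many projective curves whose Jacobian has rank zero, only finitely many primes ramify totally in the residue fields of the points of a given degree. They asked whether this has an analogue for punctured curves. We prove such an analogue. Only a quotient of the generalised Jacobian is required to have rank zero, so the result also covers curves of positive rank. For the punctured line and the modular curves $Y_1(N)$ we go on to exclude every splitting type whose residue degrees have small sum, without assuming the Zilber--Pink conjecture. We deduce finiteness results for integral points over varying Galois fields.
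\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorems of Siegel and Faltings, a hyperbolic curve has finitely many integral points over any one number field. Much less is known about which fields its integral points generate. Freitas, Kraus and Siksek \cite{FKS} proved that, for a prime $\ell\neq 3$, the unit equation is soluble in only finitely many cyclic fields of degree $\ell$. Siksek \cite{Siksek} obtained density results of a similar flavour for punctured abelian varieties. In both cases the source of the restriction is a totally ramified prime.

Viray and Vogt \cite{VV} found the corresponding phenomenon on projective curves. Let $C$ be a curve of index $\delta$ over a number field $k$, whose Jacobian has rank zero. Suppose there is no $P\in C(\kbar)$ for which $\delta P$ is linearly equivalent to a $k$-rational divisor. They prove that, for all $d$ coprime to a fixed integer, only finitely many places of $k$ ramify totally in the residue field of a point of degree $\delta d$ \cite[Theorem 1.1]{VV}. They also treat other splitting types; when the ramification indices vary independently, their result assumes a case of the Zilber--Pink conjecture. In \cite[Section 1.1]{VV} they ask for an analogue of their first theorem for punctured curves. The purpose of this paper is to answer that question.

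Let $U$ be a smooth geometrically integral curve over $k$, either affine or projective. We fix an arbitrary model of $U$ over a ring of $S$-integers, and assume that it has at least one integral closed point. An \emph{integral cycle} is a $\Z$-linear combination of integral closed points. We write $\delta$ for the least positive degree of an integral cycle, and $J$ for the generalised Jacobian of $U$. A semiabelian variety has \emph{rank zero} if its group of $S$-integral points is finite. These notions are made precise in Section 2.

\begin{theorem}[Main theorem]\label{main}
Let $\pi:J\to G$ be a quotient of rank zero and dimension at least $2$. Suppose that
\begin{equation}\label{hyp}
\pi[\delta P-D]\neq 0\quad\text{for all $P\in U(\kbar)$ and all integral cycles $D$ of degree $\delta$.}
\end{equation}
Then there is an integer $m\geq 1$ with the following property. For each $d$ coprime to $m$, only finitely many places of $k$ ramify totally in the residue field of some integral point of degree $\delta d$.
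\end{theorem}

The theorem of Viray and Vogt is the case in which the model is proper and $G=J$. In Theorem \ref{main} the rank of $J$ itself is unrestricted. Hypothesis \eqref{hyp} excludes integral points of degree $1$, and this is unavoidable: if such a point exists then the conclusion fails (Proposition \ref{converse}).

\begin{corollary}\label{cyclic}
Assume the hypotheses of Theorem \ref{main}. For all but finitely many primes $\ell$, only finitely many integral points of $U$ have a residue field that is cyclic of degree $\ell$ over $k$.
\end{corollary}

\begin{proof}
If $\delta>1$ there are no integral points of prime degree $\ell\neq\delta$. Suppose $\delta=1$ and $\ell\nmid m$. A finite place that ramifies in a cyclic extension of degree $\ell$ ramifies totally. The fields in question are therefore unramified outside a fixed finite set, and by Hermite's theorem there are finitely many of them. Since $\dim J\geq 2$, the curve $U$ is hyperbolic, so it has finitely many integral points over each of these fields.
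\end{proof}

For example, let $N=11$ or $N\geq 13$. We will see that, for every large prime $\ell$, only finitely many integral $j$-invariants belong to an elliptic curve with a point of order $N$ over a cyclic field of degree $\ell$ (Corollary \ref{modularcor}). This holds whatever the rank of $J_1(N)$.

For two families of curves we can go well beyond total ramification. Given a number field $K$ and a prime $p$, write
\[ r_p(K)\coloneqq\sum_{\mathfrak p\mid p}f(\mathfrak p/p) \]
for the sum of the residue degrees above $p$. This equals $[K:\Q]$ when $p$ is unramified, and equals $1$ when $p$ is totally ramified.

\begin{theorem}\label{profiles}
Let $n\geq 1$.
\begin{enumerate}
\item[(i)] Let $a_1,\dots,a_s$ be distinct integers. There is a finite set of primes $\Sigma$ such that, if a field $K$ of degree $n$ contains an element $\alpha$ with every $\alpha-a_j\in\OO_K^\times$, then $r_p(K)\geq s/2$ for all $p\notin\Sigma$.
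\item[(ii)] Let $N\geq 5$. There is a finite set of primes $\Sigma$ such that, if a field $K$ of degree $n$ carries an elliptic curve with integral $j$-invariant and a $K$-point of order $N$, then $r_p(K)\geq cN/\log N$ for all $p\notin\Sigma$. Here $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

The set $\Sigma$ is independent of $K$, and there is no congruence condition on $n$ or on the ramification indices. At an unramified prime, part (ii) is the bound $N\ll n\log 2n$ of Hindry and Silverman \cite{HS}.

Suppose $K/\Q$ is Galois of degree $n>1$, and let $\ell$ be the least prime factor of $n$. Then $r_p(K)\leq n/\ell$ at every ramified prime. So the theorems of Hermite and Siegel give the following, which includes fields of prime power degree.

\begin{corollary}
Let $n>1$ have least prime factor $\ell$. If $n/\ell<s/2$, then only finitely many $\alpha$ as in \textup{(i)} occur over all Galois fields of degree $n$. If $n/\ell<cN/\log N$, then only finitely many $j$-invariants as in \textup{(ii)} occur over all Galois fields of degree $n$.
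\end{corollary}

Our proofs follow the strategy of Viray and Vogt, and of \cite{FKS} for the unit equation: ramification at a large prime forces a relation between points in characteristic zero. The use of a rank zero quotient in place of the whole Jacobian goes back to Mazur \cite{Mazur}. On an arbitrary integral model the relevant classes need not be torsion, so we use the Mordell--Lang theorem where Viray and Vogt use Manin--Mumford. For Theorem \ref{profiles} we exclude the relation by working at an archimedean place, where the ramification indices enter only as positive weights.

The paper is organised as follows. In Section 2 we fix notation and prove the lifting statement on which everything else rests. In Section 3 we apply it to the punctured line. In Section 4 we prove Theorem \ref{main} and examine its hypothesis. Section 5 deals with $Y_1(N)$, and Section 6 records what we do not prove.

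\section{Integral Points and Generalised Jacobians}

\subsection{Integral Points}

Let $S$ be a finite set of places of $k$ containing the archimedean ones, and let $\OO_S$ be the ring of $S$-integers. For a finite extension $K/k$, write $\OO_{K,S}$ for the integral closure of $\OO_S$ in $K$. A \emph{model} of $U$ is a separated $\OO_S$-scheme $\UU$ of finite type with generic fibre $U$. A closed point of $U$ with residue field $K$ is \emph{integral} if it extends to a point of $\UU(\OO_{K,S})$. If $F$ is a finite extension of $k_v$ with $v\notin S$, then $\UU(\OO_F)$ is compact and open in $U(F)$.

Let $[K:k]=n$ and $x\in\UU(\OO_{K,S})$. We do not require $K$ to be the residue field of $x$. The $k$-embeddings of $K$ in $\kbar$ give points $x_1,\dots,x_n\in U(\kbar)$, and
\[ D_x\coloneqq x_1+\dots+x_n \]
is an integral cycle. In particular $\delta\mid n$.

\subsection{Quotients of Rank Zero}

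Write $U=C\setminus B$, with $C$ smooth and projective of genus $g$, and $B$ a reduced divisor, possibly empty. Let $J$ be the generalised Jacobian of $C$ with modulus $B$; see \cite[Chapter V]{Serre}. It is a semiabelian variety over $k$, and it is the usual Jacobian when $B$ is empty. A divisor $D$ of degree $0$ on $U_{\kbar}$ has a class $[D]\in J(\kbar)$, and every point of $J(\kbar)$ is such a class. A $k$-morphism $h:U\to\Gm^s$ induces a homomorphism
\begin{equation}\label{units}
\pi:J\longrightarrow\Gm^s,\qquad \pi\Big[\sum_i n_iP_i\Big]=\prod_i h(P_i)^{n_i}.
\end{equation}

Let $G$ be a semiabelian variety over $k$, and let $\mathbb{A}^S$ denote the ad\`eles of $k$ away from $S$. We say that $G$ has \emph{rank zero} if $G(k)\cap\Omega$ is finite for some compact open subgroup $\Omega\subseteq G(\mathbb{A}^S)$. Every compact subset of $G(\mathbb{A}^S)$ is covered by finitely many cosets of $\Omega$, and so then meets $G(k)$ in a finite set.

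An abelian variety has rank zero exactly when its Mordell--Weil group is finite. A non-trivial split torus has rank zero exactly when $\OO_S^\times$ is finite. In particular, split tori have rank zero when $\OO_S=\Z$.

For the rest of this section, $\pi:J\to G$ is any homomorphism to a semiabelian variety of rank zero. We fix an integral cycle $D_0$ of degree $\delta$. For $n=\delta d$ we have a $k$-morphism
\[ \Phi_n:U^n\longrightarrow G,\qquad (P_1,\dots,P_n)\longmapsto \pi[P_1+\dots+P_n-dD_0]. \]
For $x\in\UU(\OO_{K,S})$ with $[K:k]=n$, we define the \emph{trace}
\[ t(x)\coloneqq\Phi_n(x_1,\dots,x_n)=\pi[D_x-dD_0]\in G(k). \]

\begin{lemma}\label{finite}
Fix $n$. As $K$ runs over all extensions of degree $n$ and $x$ runs over $\UU(\OO_{K,S})$, the trace $t(x)$ takes finitely many values.
\end{lemma}

\begin{proof}
Choose a finite set $S'\supseteq S$ such that $G$ extends to a smooth separated group scheme $\GG$ of finite type over $\OO_{S'}$, and $\Phi_n$ extends to a morphism $\UU^n\to\GG$ over $\OO_{S'}$. For $v\notin S$, let $F_v$ be the compositum of all extensions of $k_v$ of degree at most $n$. This is a finite extension of $k_v$. After embedding $\kbar$ in $\overline{k_v}$, each $x_i$ lies in $\UU(\OO_{F_v})$. So $t(x)$ lies in
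\[ \Omega_v\coloneqq\Phi_n\big(\UU(\OO_{F_v})^n\big)\cap G(k_v). \]
This is a compact set, independent of $K$ and $x$. For $v\notin S'$ it is contained in $\GG(\OO_{F_v})\cap G(k_v)=\GG(\OO_v)$. Hence $\prod_{v\notin S}\Omega_v$ is a compact subset of $G(\mathbb{A}^S)$, and it contains only finitely many points of $G(k)$.
\end{proof}

\subsection{Lifting Ramification}

Let $v$ be a finite place of $k$. We list the ramification indices $e(\mathfrak p/v)$ of the primes $\mathfrak p\mid v$ of $K$, repeating each one $f(\mathfrak p/v)$ times. We call the resulting partition $(e_1,\dots,e_r)$ of $[K:k]$ the \emph{type} of $K$ at $v$. When $k=\Q$ and $v=p$, its length $r$ is $r_p(K)$.

\begin{proposition}[Lifting Principle]\label{lift}
Fix $n$. There is a finite set $\Sigma$ of places of $k$ with the following property. Let $[K:k]=n$, let $x\in\UU(\OO_{K,S})$, and suppose $K$ has type $(e_1,\dots,e_r)$ at a place $v\notin\Sigma$. Then there are points $P_1,\dots,P_r\in U(\kbar)$ such that
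\[ \pi[e_1P_1+\dots+e_rP_r-D_x]=0. \]
\end{proposition}

\begin{proof}
We may assume that $\delta\mid n$. Keep $S'$ and $\GG$ from the previous proof, and let $T\subseteq\GG(\OO_{S'})$ be the finite set of traces. For a partition $\mathbf e=(e_1,\dots,e_r)$ of $n$, let $\Delta_{\mathbf e}:\UU^r\to\UU^n$ be the map that repeats the $i$th coordinate $e_i$ times. For $\gamma\in T$, let $W_{\mathbf e,\gamma}\subseteq\UU^r_{\OO_{S'}}$ be the inverse image of the section $\gamma$ under $\Phi_n\circ\Delta_{\mathbf e}$.

This scheme is of finite type over $\OO_{S'}$. So if its generic fibre is empty, it has only finitely many non-empty fibres. There are finitely many pairs $(\mathbf e,\gamma)$. We let $\Sigma$ consist of $S'$, together with every place at which some $W_{\mathbf e,\gamma}$ with empty generic fibre has a non-empty fibre.

Now take $K$, $x$ and $v$ as in the statement, and choose a place of $\kbar$ above $v$. Reducing the $n$ embeddings of $K$ at this place gives homomorphisms $\OO_{K,S}\to\overline{\F}_v$. Each prime $\mathfrak p\mid v$ is the kernel of $f(\mathfrak p/v)$ distinct such homomorphisms, and each of these arises from $e(\mathfrak p/v)$ embeddings. After reordering, the reduction of $(x_1,\dots,x_n)$ therefore lies in $\Delta_{\mathbf e}(\UU^r(\overline{\F}_v))$. Its image under $\Phi_n$ is the reduction of $t(x)$.

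So $W_{\mathbf e,t(x)}$ has a non-empty fibre at $v$. As $v\notin\Sigma$, its generic fibre is non-empty, and any $\kbar$-point $(P_1,\dots,P_r)$ of that fibre satisfies the required relation.
\end{proof}

When $\OO_S=\Z$ and $\pi$ is induced by $h=(h_1,\dots,h_s)$ as in \eqref{units}, the relation reads
\begin{equation}\label{norms}
\prod_{i=1}^r h_j(P_i)^{e_i}=\mathrm{Norm}_{K/\Q}\big(h_j(x)\big)\qquad(1\leq j\leq s).
\end{equation}
Here the $h_j$ need only be invertible on $U$, and not on the model $\UU$.

\section{Ramification on the Punctured Line}

We begin with the simplest case, in which the relation \eqref{norms} is excluded by Rolle's theorem.

\begin{lemma}\label{rolle}
Let $P_1,\dots,P_r\in\C$ and let $e_1,\dots,e_r$ be positive integers. Then $\prod_i|t-P_i|^{e_i}=1$ for at most $2r$ real numbers $t$.
\end{lemma}

\begin{proof}
The function $Q(t)\coloneqq\prod_i|t-P_i|^{2e_i}$ is a real polynomial, and
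\[ Q'(t)=R(t)\prod_i|t-P_i|^{2e_i-2},\qquad R(t)\coloneqq\sum_i 2e_i(t-\operatorname{Re}P_i)\prod_{j\neq i}|t-P_j|^2. \]
The polynomial $R$ has degree $2r-1$, and it vanishes at every $P_i$ that is real. So $Q'$ has at most $2r-1$ distinct real zeros, and $Q-1$ has at most $2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profiles}\textup{(i)}]
Take $\UU=\operatorname{Spec}\Z[t,1/\prod_j(t-a_j)]$ and $h_j=t-a_j$. Let $\Sigma$ be given by Proposition \ref{lift}. The element $\alpha$ is a point of $\UU(\OO_K)$. For $p\notin\Sigma$ and $r=r_p(K)$, equation \eqref{norms} gives $P_1,\dots,P_r\in\overline{\Q}\subseteq\C$ with
\[ \prod_i(P_i-a_j)^{e_i}=\mathrm{Norm}_{K/\Q}(\alpha-a_j)=\pm1\qquad(1\leq j\leq s). \]
By Lemma \ref{rolle}, $s\leq 2r$.
\end{proof}

\section{Total Ramification on General Curves}

\subsection{Proof of the Main Theorem}

Let $\pi:J\to G$ be as in Theorem \ref{main}. Define
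\[ f:U\longrightarrow G,\qquad P\longmapsto\pi[\delta P-D_0], \]
and let $\Gamma\subseteq G(k)$ be the group of classes $\pi[D]$ of integral cycles $D$ of degree $0$. Every trace $t(x)$ lies in $\Gamma$. Hypothesis \eqref{hyp} says exactly that
\begin{equation}\label{hyp2}
f(U(\kbar))\cap\Gamma=\emptyset.
\end{equation}

Although there are finitely many traces in each degree, the group $\Gamma$ can be infinite. This is because a unit on $U$ may take values of non-zero valuation on $\UU$ at finitely many places outside $S$. We do, however, have the following.

\begin{lemma}\label{fg}
The group $\delta\Gamma$ is finitely generated.
\end{lemma}

\begin{proof}
An integral cycle $\sum n_xx$ of degree $0$ is equal to $\sum n_x\big(x-\frac{\deg x}{\delta}D_0\big)$. So $\Gamma$ is generated by the traces of the integral closed points.

Choose a finite set $S_0\supseteq S$ such that, over $\OO_{S_0}$, the group $G$ spreads out to an extension $\GG$ of an abelian scheme by a torus, and $f$ extends to a morphism $\UU\to\GG$. For an integral point $x$ of any degree $n$,
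\[ \delta\cdot t(x)=\pi[\delta D_x-nD_0]=f(x_1)+\dots+f(x_n). \]
The right-hand side is $k$-rational and is integral outside $S_0$. Hence $\delta\Gamma\subseteq\GG(\OO_{S_0})$. The latter group is finitely generated, by the Mordell--Weil theorem and Dirichlet's unit theorem.
\end{proof}

We use the Mordell--Lang theorem in the following form.

\begin{theorem}[McQuillan \cite{McQ}]\label{ML}
Let $G$ be a complex semiabelian variety, and let $\Gamma'$ be the group of points having a positive multiple in a given finitely generated subgroup of $G(\C)$. Let $Z\subseteq G$ be an irreducible closed subvariety. If $Z\cap\Gamma'$ is Zariski dense in $Z$, then $Z$ is a translate of a semiabelian subvariety.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the Zariski closure of $f(U)$ in $G$. The classes $[P-Q]$ generate $J(\kbar)$, and both $\pi$ and multiplication by $\delta$ are surjective. So the differences $f(P)-f(Q)=\delta\,\pi[P-Q]$ generate $G(\kbar)$. As $\dim G\geq2$, it follows that $Z$ is a geometrically irreducible curve which is not a translate of a subgroup.

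Let $\Gamma'\subseteq G(\kbar)$ be the group of points having a positive multiple in $\delta\Gamma$. It contains $\Gamma$, and $\Gamma'/\Gamma$ is a torsion group. By Lemma \ref{fg} and Theorem \ref{ML}, the set $Z\cap\Gamma'$ is finite. We can therefore choose $m\geq 1$ such that
\[ mz\in\Gamma\quad\text{for all }z\in Z\cap\Gamma'. \]

Let $d$ be coprime to $m$, and let $\Sigma$ be the set given by Proposition \ref{lift} for $n=\delta d$. Suppose that $x$ is an integral point of degree $n$ whose residue field is totally ramified at some $v\notin\Sigma$. The type at $v$ is $(n)$, so there is a point $P\in U(\kbar)$ with $\pi[nP-D_x]=0$. That is,
\[ d\cdot f(P)=t(x)\in\Gamma. \]
In particular $f(P)\in Z\cap\Gamma'$, and so $m\cdot f(P)\in\Gamma$ as well. Since $d$ and $m$ are coprime, $f(P)\in\Gamma$. This contradicts \eqref{hyp2}.
\end{proof}

\subsection{Curves with an Integral Point}

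We now show that the conclusion of Theorem \ref{main} fails as soon as $\UU(\OO_S)$ is non-empty. No assumption on ranks is needed. For the projective case, compare \cite[Remarks 1.3]{VV}.

\begin{proposition}\label{converse}
Suppose $P\in\UU(\OO_S)$, and let $d\geq\max(1,2g+\deg B)$. Then all but finitely many places of $k$ ramify totally in the residue field of some integral point of degree $d$.
\end{proposition}

\begin{proof}
The divisor $(d-1)P-B$ has degree at least $2g-1$. By Riemann--Roch, there is a function $\varphi\in k(C)$ that vanishes on $B$ and has polar divisor exactly $dP$. Choose a finite set $S'\supseteq S$ such that the following hold over $\OO_{S'}$:
\begin{itemize}
\item $C$ has a smooth proper model $\mathcal C$, and $\UU$ is the complement of the closure $\mathcal B$ of $B$;
\item $\varphi$ extends to a finite flat morphism $\mathcal C\to\mathbb P^1$, with $\varphi^*(\infty)=dP$ and $\mathcal B\subseteq\varphi^{-1}(0)$.
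\end{itemize}
For non-zero $M\in\OO_S$, let $x_M$ be the fibre $\varphi=1/M$. This is an effective divisor of degree $d$ on $U$. It is integral at all places outside $S'$, because the sections $1/M$ and $0$ of $\mathbb P^1$ do not meet there.

Let $u\in S'\setminus S$, and let $F_u$ be the compositum of the extensions of $k_u$ of degree at most $d$. The points of $x_M$ lie in $C(F_u)$. The set $C(F_u)\setminus\UU(\OO_{F_u})$ is compact and does not contain $P$, so $\varphi$ is bounded on it. Hence $x_M$ is integral at $u$ once $|M|_u$ is small enough.

Given $v\notin S'$, use the Chinese Remainder Theorem to choose $M\in\OO_S$ which is this small at each $u\in S'\setminus S$, and which is a uniformiser at $v$. The completed local ring of $\mathcal C$ at the reduction of $P$ modulo $v$ is $\OO_v[[\tau]]$, where $\tau$ is a local equation for $P$. In this ring $1/\varphi=\varepsilon\tau^d$, with $\varepsilon$ a unit. By Weierstrass preparation, $\varepsilon\tau^d-M$ is a unit times an Eisenstein polynomial of degree $d$. So $x_M$ is a single integral closed point of degree $d$, and its residue field is totally ramified at $v$.
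\end{proof}

\subsection{Equations in Units}

For curves in a torus over $\Z$ the rank hypothesis is automatic, and we obtain an exact criterion.

\begin{corollary}
Let $F\in\Z[X,Y]$ define a smooth geometrically integral curve in $\Gm^2$ over $\Q$, which is not a translate of a subtorus. The following are equivalent.
\begin{enumerate}
\item[(a)] None of the four numbers $F(\pm1,\pm1)$ is zero.
\item[(b)] There is an $m\geq 1$ such that, for each $d$ coprime to $m$, only finitely many primes ramify totally in a field $\Q(\alpha,\beta)$ of degree $d$, where $\alpha,\beta$ are algebraic units with $F(\alpha,\beta)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\UU=\operatorname{Spec}\Z[X^{\pm1},Y^{\pm1}]/(F)$. If (a) fails then so does (b), by Proposition \ref{converse}.

Suppose (a) holds. If $\delta>1$ we may take $m=\delta$, so assume $\delta=1$. The inclusion $h:U\to\Gm^2$ induces a map $\pi$ as in \eqref{units}. It is surjective, because $U$ is not a translate of a subtorus. Norms of units are $\pm1$, so $h(D)\in\{\pm1\}^2$ for every integral cycle $D$. By (a), no point $P\in U(\overline{\Q})$ has $h(P)=h(D)$. So \eqref{hyp} holds, and Theorem \ref{main} gives (b).
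\end{proof}

In this setting $m$ can be read off from the torsion points of the curve, since for total ramification \eqref{norms} says that $h(P)^d\in\{\pm1\}^2$. On $X+Y=1$ the coordinates of a torsion point are primitive sixth roots of unity. So we can take $m=3$, in agreement with \cite{FKS}. The genus $2$ curve $Y^2=X^5+X+4$ has no torsion points, by the triangle inequality, so we can take $m=1$. Thus, for every prime $\ell$, this equation has only finitely many solutions in units of cyclic fields of degree $\ell$.

\section{Ramification on $Y_1(N)$}

Let $N\geq5$, and let $U=Y_1(N)$ be the curve over $\Q$ that classifies pairs $(E,P)$ with $P$ a point of order $N$ on an elliptic curve $E$. We take $\UU$ to be the spectrum of the integral closure of $\Z[j]$ in the function field of $U$. A point of $U(K)$ is then integral exactly when $j(E)\in\OO_K$.

\subsection{Total Ramification}

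\begin{corollary}\label{modularcor}
Let $N=11$ or $N\geq13$. There is an $m\geq 1$ such that, for each $d$ coprime to $m$, only finitely many primes ramify totally in the residue field of an integral point of degree $d$ on $Y_1(N)$. For each prime $\ell\nmid m$, the curve $Y_1(N)$ has only finitely many integral points over all cyclic fields of degree $\ell$.
\end{corollary}

\begin{proof}
As before, we may assume that $\delta=1$. Each pair $(E,P)$ has a unique Tate normal form
\[ y^2+(1-w)xy-by=x^3-bx^2,\qquad P=(0,0). \]
Here $b\neq0$, and $w\neq0$ because $P$ does not have order $4$. So $h\coloneqq(b,w)$ is a morphism $U\to\Gm^2$ over $\Q$, and it is injective on geometric points. Since $X_1(N)$ has positive genus, $h(U)$ is not contained in a translate of a one-dimensional torus. The induced map $\pi:J\to\Gm^2$ is therefore surjective.

If \eqref{hyp} failed, some geometric point of $U$ would have $b,w\in\Q$. This would give an elliptic curve over $\Q$ with a rational point of order $N$. By Mazur's theorem \cite{Mazur}, there is no such curve when $N=11$ or $N\geq13$. So Theorem \ref{main} applies. The last assertion follows as in Corollary \ref{cyclic}, since $U(\Q)$ is empty.
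\end{proof}

\subsection{Local Heights and Modular Units}

To handle other splitting types we need more units. For an elliptic curve $E$ and an absolute value $|\cdot|_v$, let $\lambda_v$ be the N\'eron local height on $E\setminus\{O\}$, normalised as in \cite[Chapter VI]{Silverman}. It is unchanged by extension of the ground field, and we use three standard properties.

First, let $\Delta$ be the discriminant and $\psi_q$ the $q$th division polynomial of a Weierstrass equation for $E$. Whenever $qQ\neq O$,
\begin{equation}\label{division}
\lambda_v(qQ)=q^2\lambda_v(Q)-\log|\psi_q(Q)|_v+\frac{q^2-1}{12}\log|\Delta|_v.
\end{equation}
Second, $\lambda_v\geq0$ if $v$ is non-archimedean and $|j(E)|_v\leq1$. Third, on a complex curve $\C/\Lambda$ the local height $\lambda$ is the Green's function of mean zero, with singularity $-\log|z|$ at the origin. If $\Lambda$ has covolume $1$, this means that $\lambda$ has Fourier series
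\begin{equation}\label{fourier}
\sum_{0\neq\gamma\in\Lambda}\frac{\chi_\gamma(z)}{2\pi|\gamma|^2},\qquad\chi_\gamma(z)\coloneqq\exp\big(2\pi i\operatorname{Im}(\overline{\gamma}z)\big).
\end{equation}

Put $q\coloneqq N+1$. For non-zero $u\in\Z/N\Z$, define
\[ \theta_u(E,P)\coloneqq\frac{\Delta^{q^2-1}}{\psi_q(uP)^{12}}. \]
The numerator and denominator have the same weight, so $\theta_u$ is independent of the Weierstrass equation. The denominator is non-zero because $q(uP)=uP\neq O$. So $\theta_u$ is an invertible function on $Y_1(N)$, defined over $\Q$. Applying \eqref{division} to $Q=uP$ gives
\begin{equation}\label{theta}
-\log|\theta_u(E,P)|_v=12(q^2-1)\,\lambda_v(uP).
\end{equation}
In particular, $\theta_u(E,P)$ is an algebraic integer whenever $j(E)$ is.

\subsection{An Archimedean Estimate}

The next lemma is a weighted form of the archimedean estimate behind the theorem of Hindry and Silverman \cite{HS}. We prove it by smoothing with the heat kernel, following Elkies \cite[Chapter VI]{Lang}. All implied constants in the proof are absolute.

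\begin{lemma}\label{arch}
There is an absolute constant $c>0$ with the following property. Let $E_1,\dots,E_r$ be complex elliptic curves with local heights $\lambda_1,\dots,\lambda_r$. Let $Q_i\in E_i$ have order $N\geq 5$, and let $w_1,\dots,w_r$ be positive real numbers. If
\[ \sum_{i=1}^r w_i\lambda_i(uQ_i)\leq0\quad\text{for all non-zero }u\in\Z/N\Z, \]
then $r\geq cN/\log N$.
\end{lemma}

\begin{proof}
Scale the weights so that $\sum w_i=1$. Write $E_i=\C/\Lambda_i$ with $\Lambda_i=y_i^{-1/2}(\Z+\tau_i\Z)$, where $\tau_i$ lies in the standard fundamental domain and $y_i=\operatorname{Im}\tau_i\geq\sqrt3/2$. Put $Y\coloneqq\sum w_iy_i$. For $t>0$, define
\[ \lambda_{i,t}(z)\coloneqq\sum_{0\neq\gamma\in\Lambda_i}\frac{e^{-\pi t|\gamma|^2}}{2\pi|\gamma|^2}\,\chi_\gamma(z),\qquad
H_{i,t}(z)\coloneqq\sum_{\gamma\in\Lambda_i}e^{-\pi t|\gamma|^2}\chi_\gamma(z). \]
The function $H_{i,t}$ is the heat kernel, and it is positive by Poisson summation. By \eqref{fourier}, $\lambda_{i,t}$ is its convolution with $\lambda_i$. So $\lambda_{i,t}(z)\to\lambda_i(z)$ as $t\to0$, for each $z\neq0$. Also
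\[ \frac{\partial\lambda_{i,t}}{\partial t}=\frac{1-H_{i,t}}{2}\leq\frac12. \]
It follows that $\lambda_{i,t}(z)\leq\lambda_i(z)+t/2$ for $z\neq0$.

Now take $t=1/N$, and set
\[ F(u)\coloneqq\sum_i w_i\lambda_{i,t}(uQ_i)\qquad(u\in\Z/N\Z). \]
By assumption, $F(u)\leq1/(2N)$ for $u\neq0$.

We next bound $F(0)$. The non-zero multiples of $y_i^{-1/2}$ contribute at most $\pi y_i/6$ to $\lambda_{i,t}(0)$. Every other non-zero vector of $\Lambda_i$ has $|\gamma|^2\geq y_i$. For $R\geq y_i$, the number of such vectors with $|\gamma|^2\leq R$ is at most
\[ 2\sqrt{R/y_i}\,\big(2\sqrt{Ry_i}+1\big)\ll R. \]
Summing over dyadic ranges of $R$, these vectors contribute $O(\log N)$. Hence
\[ F(0)\ll Y+\log N. \]

Expand $F=\sum_\psi a(\psi)\psi$ in the characters of $\Z/N\Z$. Each map $u\mapsto\chi_\gamma(uQ_i)$ is such a character, so $a(\psi)=a(\overline\psi)\geq0$ for all $\psi$. Since $0\leq1+\operatorname{Re}\psi\leq2$, we find that
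\[ N\big(a(1)+a(\psi)\big)=\sum_u\big(1+\operatorname{Re}\psi(u)\big)F(u)\leq2F(0)+1. \]
So $a(\psi)\ll(Y+\log N)/N$ for every $\psi$.

On the other hand, the vector $\gamma=y_i^{-1/2}$ of $\Lambda_i$ contributes
\[ \frac{w_iy_i}{2\pi}\,e^{-\pi/(Ny_i)}\gg w_iy_i \]
to one of the coefficients $a(\psi)$. Thus $w_iy_i\ll(Y+\log N)/N$ for each $i$. Summing over $i$ gives $Y\ll r(Y+\log N)/N$. As $Y\geq\sqrt3/2$, we conclude that $N\ll r\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profiles}\textup{(ii)}]
Apply Proposition \ref{lift} to the homomorphism induced by $h=(\theta_u)_{u\neq0}:U\to\Gm^{N-1}$, and let $\Sigma$ be the resulting set. Let $x=(E,P)\in\UU(\OO_K)$ with $[K:\Q]=n$. Let $p\notin\Sigma$, and write $(e_1,\dots,e_r)$ for the type of $K$ at $p$, so that $r=r_p(K)$.

By \eqref{norms}, there are points $(E_i,Q_i)\in Y_1(N)(\overline{\Q})$ such that
\[ \prod_{i=1}^r\theta_u(E_i,Q_i)^{e_i}=\mathrm{Norm}_{K/\Q}\big(\theta_u(E,P)\big)\quad\text{for all }u\neq0. \]
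The right-hand side is a non-zero rational integer, so its absolute value is at least $1$. Embedding $\overline{\Q}$ in $\C$ and using \eqref{theta}, we obtain $\sum_ie_i\lambda_i(uQ_i)\leq0$ for all $u\neq0$. Lemma \ref{arch} now gives $r\geq cN/\log N$.
\end{proof}

\section{Concluding Remarks}

Our results have three limitations. First, we need some quotient of rank zero. Without one the traces in a fixed degree may form an infinite set, and the proof of Proposition \ref{lift} breaks down. For instance, we say nothing about the $S$-unit equation when $\OO_S^\times$ is infinite.

Second, Corollary \ref{cyclic} does not cover curves with an integral point of degree $1$. By Proposition \ref{converse}, total ramification is no obstruction on such curves. Any finiteness result for their cyclic points would have to use more than the ramification of a cyclic field.

Third, for a general curve we treat only total ramification. Proposition \ref{lift} reduces the exclusion of any other type to showing that a relation $\pi[\sum e_iP_i-D_x]=0$ has no solution over $\kbar$. We have done this only for the two families in Theorem \ref{profiles}. It would be interesting to know which other affine curves have enough units for an archimedean argument to take the place of the Zilber--Pink conjecture.

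\begin{thebibliography}{9}

\bibitem{FKS}
N.~Freitas, A.~Kraus and S.~Siksek, \emph{The unit equation over cyclic number fields of prime degree}, Algebra Number Theory \textbf{15} (2021), 2647--2653.

\bibitem{HS}
M.~Hindry and J.~H.~Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 97--100.

\bibitem{Lang}
S.~Lang, \emph{Introduction to Arakelov Theory}, Springer, 1988.

\bibitem{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{McQ}
M.~McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. \textbf{120} (1995), 143--159.

\bibitem{Serre}
J.-P.~Serre, \emph{Algebraic Groups and Class Fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{Siksek}
S.~Siksek, \emph{Integral points on punctured abelian varieties}, Eur. J. Math. \textbf{8} (2022).

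\bibitem{Silverman}
J.~H.~Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{VV}
B.~Viray and I.~Vogt, \emph{Likely and unlikely ramification of algebraic points on curves}, preprint, arXiv:2610.17262 (2026).

\end{thebibliography}

\end{document}
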